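\documentclass[10pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\ve{\varepsilon}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cK{{\mathcal K}}

\begin{document}

\title[A short proof of the fractional Fick's law]{A short proof of hydrostatics and of the fractional Fick's law for the exclusion process with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary and self-contained proof of the hydrostatic limit and of the fractional Fick's law of Bernardin and Jim\'enez Oviedo for the exclusion process with long jumps between two infinite reservoirs. The proof also shows that the mean density converges uniformly up to the boundary.
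\end{abstract}

\keywords{Fick's law, Hydrostatics, Exclusion process with long jumps, Maximum principle}
\subjclass{60K35, 82C22, 35R11}

\maketitle

\section{Introduction}

A symmetric exclusion process placed between two reservoirs at different densities reaches a stationary state which carries a current. When the jumps have finite variance, this current is of order $N^{-1}$ in a system of size $N$. Bernardin and Jim\'enez Oviedo (\cite{BJ}) studied jump rates proportional to $|\cdot|^{-(1+\gamma)}$, $1<\gamma<2$, with reservoirs occupying two half-lines. They proved that the empirical density converges to the solution of a fractional Dirichlet problem. They also proved that the current, multiplied by $N^{\gamma-1}$, converges to a non-local functional of this solution.

Most of the work in \cite{BJ} concerns the boundary. A bound on the current gives a bound on the entropy production. An energy estimate, based on the Feynman--Kac formula and followed by a fractional Sobolev embedding, shows that the limit points of the empirical measure have continuous densities. Together these facts fix the boundary values, and the limit is then identified through a two-point equation and a uniqueness theorem from potential theory. Reservoirs of other strengths were treated later (\cite{JR,BGJS}). In \cite{BGJS,BGM}, results on the exclusion process are in turn used to find the limit of the deterministic linear system solved by a mean profile.

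In this paper we go in the opposite direction and start from the linear system. The main observation is that the boundary requires no analysis. After a mollification and a small dilation, the macroscopic profile becomes a smooth function on $\RR$ which solves the equation on the \textit{closed} interval $[0,1]$. It therefore solves the discrete equation up to an error $o(N^{-\gamma})$ at every site. On the other hand, every site is directly connected to the reservoirs with a rate at least of order $N^{-\gamma}$. Looking at the site where the two profiles differ most, we get uniform convergence of the mean density. A computation of a few lines bounds the covariance matrix of the occupation variables by $1/2$, which gives hydrostatics, and one summation by parts gives Fick's law. Entropy, tightness, Sobolev spaces and potential theory are not used, nor are a dual process or an invariance principle. Uniqueness of the weak solution is a by-product. The proofs rely only on calculus and linear algebra, and references are given for credit only.

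Several of the ideas come from earlier work. The closest in strategy is the paper of Dello Schiavo, Portinale and Sau (\cite{DPS}), where hydrostatics for nearest neighbor jumps in Lipschitz domains is derived from duality, an invariance principle and the uniform convergence of discrete harmonic profiles. Combining consistency with a maximum principle is the classical way to study a monotone difference scheme; for the fractional Laplacian see \cite{HO,CRSTV}, where barrier functions are constructed. Mollifying the solution before inserting it in the scheme is also a known device (\cite{Kr}), and so is the use of the tail of the kernel to get uniform bounds for non-local equations (\cite{RO}). Our variance bound could be deduced from the negative correlations of symmetric exclusion (\cite{Li,FRS}). We use instead the usual eigenvector argument for Lyapunov matrix equations. Finally, the idea of averaging the current over its position is taken from \cite{BJ}. We replace the uniform average used there by a smooth one, which removes the singular boundary terms.

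Section \ref{sec:model} contains the model and the two theorems. Section \ref{sec:weak} defines weak solutions and gives two approximation lemmas, and the theorems are proved in Section \ref{sec:proofs}. The classical formula for the profile is checked in the Appendix.

\section{Model and Results}
\label{sec:model}

Fix $\gamma\in(1,2)$ and $\alpha,\beta\in(0,1)$. Let $p(0)=0$ and $p(z)=c_\gamma|z|^{-1-\gamma}$ for $z\in\ZZ\setminus\{0\}$, where $c_\gamma$ is such that $\sum_z p(z)=1$. For $N\ge2$ let $\Lambda_N=\{1,\dots,N-1\}$. A configuration $\eta\in\{0,1\}^{\Lambda_N}$ is always extended to $\ZZ$ by $\eta_y=\alpha$ for $y\le0$ and $\eta_y=\beta$ for $y\ge N$. With this convention the generator of the process is
\begin{equation}
\label{eq:gen}
\begin{split}
(L_Nf)(\eta)&=\sum_{\substack{x,y\in\Lambda_N\\x<y}}p(y-x)\,[f(\eta^{xy})-f(\eta)]\\
&\quad+\sum_{\substack{x\in\Lambda_N\\y\notin\Lambda_N}}p(y-x)\,[\eta_x(1-\eta_y)+(1-\eta_x)\eta_y]\,[f(\eta^x)-f(\eta)],
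\end{split}
\end{equation}
where $\eta^{xy}$ is obtained by exchanging $\eta_x$ and $\eta_y$, and $\eta^x$ by changing $\eta_x$ into $1-\eta_x$. This finite Markov chain is irreducible. We write $\mu_N$ for its invariant probability and $\langle\cdot\rangle_N$ for the expectation under $\mu_N$.

The current across $x-\frac12$, for $x=1,\dots,N$, is
\begin{equation}
\label{eq:W}
W_x=\sum_{y<x\le z}p(z-y)\,[\eta_y-\eta_z]+(\beta-\alpha)\sum_{y\le0,\ z\ge N}p(z-y).
\end{equation}
Both sums run over $y$ and $z$, and converge because $\gamma>1$. For a bounded function $f:\ZZ\to\RR$ set
\[
(\cK f)(x)=\sum_{y\in\ZZ}p(y-x)\,[f(y)-f(x)].
\]
We read from \eqref{eq:gen} and \eqref{eq:W} that
\begin{equation}
\label{eq:cont}
L_N\eta_x=(\cK\eta)(x)=W_x-W_{x+1},\qquad x\in\Lambda_N.
\end{equation}

We denote by $\bar\rho$ the unique weak solution (Definition \ref{def:weak} and Proposition \ref{prop:weak}) of
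\begin{equation}
\label{eq:pde}
(-\Delta)^{\gamma/2}\bar\rho=0\ \text{ in }(0,1),\qquad \bar\rho=\alpha\ \text{ on }(-\infty,0],\qquad\bar\rho=\beta\ \text{ on }[1,\infty).
\end{equation}
The following two theorems are the results of \cite{BJ}. The first one is the hydrostatic limit.

\begin{thm}
\label{thm:hydro}
For every continuous function $H:[0,1]\to\RR$,
\[
\lim_{N\to\infty}\frac1{N-1}\sum_{x\in\Lambda_N}H(\tfrac xN)\,\eta_x=\int_0^1H(q)\bar\rho(q)\,dq
\]
in mean square, and hence in probability, under $\mu_N$.
\end{thm}

The second one is the fractional Fick's law.

\begin{thm}
\label{thm:Fick}
For every $q\in(0,1)$,
\begin{equation}
\label{eq:Fick}
\lim_{N\to\infty}N^{\gamma-1}\langle W_1\rangle_N=c_\gamma\int_{-\infty}^q dy\int_q^\infty dz\,\frac{\bar\rho(y)-\bar\rho(z)}{(z-y)^{1+\gamma}}+\frac{c_\gamma(\beta-\alpha)}{\gamma(\gamma-1)}.
\end{equation}
\end{thm}

The right hand side is evaluated in closed form in Remark \ref{rem:value}.

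\section{Weak solutions of the stationary fractional heat equation}
\label{sec:weak}

Write $D_tf(q)=f(q+t)+f(q-t)-2f(q)$. If $f:\RR\to\RR$ is bounded and measurable, and of class $C^2$ near $q$, the principal value defining the fractional Laplacian is the absolutely convergent integral
\[
\cA f(q):=-(-\Delta)^{\gamma/2}f(q)=c_\gamma\int_0^\infty D_tf(q)\,\frac{dt}{t^{1+\gamma}}.
\]
Let $C^2_b$ be the space of $C^2$ functions on $\RR$ which are bounded together with their first two derivatives. By Taylor's formula,
\begin{equation}
\label{eq:taylor}
\|D_tf\|\le\min\big(t^2\|f''\|,\,4\|f\|\big),\qquad f\in C^2_b,
\end{equation}
both for the uniform norm and for the norm of $L^1(\RR)$. The first bound shows that $\cA f$ is bounded and continuous. When $f$ has compact support and $\rho$ is bounded, the second one allows us to exchange the integrals over $q$ and $t$ in $\int\rho\,\cA f\,dq$.

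\begin{definition}
\label{def:weak}
A weak solution of \eqref{eq:pde} is a continuous function $\rho:\RR\to[0,1]$, equal to $\alpha$ on $(-\infty,0]$ and to $\beta$ on $[1,\infty)$, such that $\int_\RR\rho\,\cA H\,dq=0$ for every $C^2$ function $H$ with compact support in $(0,1)$.
\end{definition}

This is the definition of \cite{BJ}. There the contribution of the two half-lines, on which $\cA H(y)=c_\gamma\int H(q)|q-y|^{-1-\gamma}dq$, is written in the integrated form $c_\gamma\gamma^{-1}\int_0^1[\alpha q^{-\gamma}+\beta(1-q)^{-\gamma}]H(q)\,dq$.

\begin{prop}
\label{prop:weak}
Problem \eqref{eq:pde} has exactly one weak solution. With $B$ denoting Euler's beta function, it is given on $[0,1]$ by
\begin{equation}
\label{eq:beta}
\bar\rho(q)=\alpha+\frac{\beta-\alpha}{B(\frac\gamma2,\frac\gamma2)}\int_0^q[s(1-s)]^{\frac\gamma2-1}\,ds.
\end{equation}
\end{prop}

\begin{proof}
The function \eqref{eq:beta}, extended by $\alpha$ and $\beta$, is continuous on $\RR$ and smooth in $(0,1)$, where it satisfies $\cA\bar\rho=0$. This last fact is classical (\cite{BGR}) and is checked in Appendix \ref{app}. Let $H$ be as in Definition \ref{def:weak}. We have $\int\bar\rho\,D_tH=\int H\,D_t\bar\rho$, and $|D_t\bar\rho|\le C\min(t^2,1)$ on the support of $H$. Integration over $t$ gives $\int\bar\rho\,\cA H=\int H\,\cA\bar\rho=0$.

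Uniqueness follows from Proposition \ref{prop:mean} below, which shows that every weak solution is the limit of one and the same sequence.
\end{proof}

The profile $\bar\rho$ is singular at $0$ and $1$. The next lemma lets us ignore this.

\begin{lem}
\label{lem:smooth}
Let $\rho$ be a weak solution and let $\ve>0$. There exists $u\in C^2_b$ such that $|u-\rho|\le\ve$ on $\RR$ and $\cA u=0$ on $[0,1]$.
\end{lem}

\begin{proof}
Choose $\delta\in(0,\frac12)$ such that $|\rho(q)-\rho(q')|\le\ve$ whenever $|q-q'|\le2\delta$. Let $\chi$ be a smooth probability density with compact support in $(-\delta,\delta)$, and define two functions of $C^2_b$ by
\[
v(q)=\int_\RR\rho(y)\chi(y-q)\,dy,\qquad u(q)=v\big(\delta+(1-2\delta)q\big).
\]
For $q\in[\delta,1-\delta]$ the function $H=\chi(\cdot-q)$ has compact support in $(0,1)$, and $D_tv(q)=\int\rho\,D_tH$. Hence $\cA v(q)=\int\rho\,\cA H=0$. By scaling,
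\[
\cA u(q)=(1-2\delta)^\gamma\,(\cA v)\big(\delta+(1-2\delta)q\big)=0,\qquad q\in[0,1].
\]
Finally, $u(q)$ is an average of values of $\rho$ taken on $[q-2\delta,q+2\delta]$ if $q\in[0,1]$, on $(-\infty,2\delta]$ if $q<0$, and on $[1-2\delta,\infty)$ if $q>1$. In each case these values are within $\ve$ of $\rho(q)$.
\end{proof}

For $u:\RR\to\RR$ we write $u^N(x)=u(x/N)$, $x\in\ZZ$. The second lemma is a convergence of Riemann sums, similar to \cite[Lemma 3.3]{BJ}.

\begin{lem}
\label{lem:riemann}
If $u\in C^2_b$, then $\sup_{x\in\ZZ}\big|N^\gamma\cK u^N(x)-\cA u(\tfrac xN)\big|\to0$ as $N\to\infty$.
\end{lem}

\begin{proof}
Let $\phi_q(t)=c_\gamma t^{-1-\gamma}D_tu(q)$ and $t_N=\lceil Nt\rceil/N$. Since $p$ is even,
\[
N^\gamma\cK u^N(x)=\frac1N\sum_{k\ge1}\phi_{x/N}(\tfrac kN)=\int_0^\infty\phi_{x/N}(t_N)\,dt.
\]
The supremum in the statement is thus at most $\int_0^\infty\sup_q|\phi_q(t_N)-\phi_q(t)|\,dt$. The integrand tends to $0$ for each $t>0$, because $u$ is bounded and Lipschitz. By \eqref{eq:taylor} and $t_N\ge t$, it is bounded by $C\min(t^{1-\gamma},t^{-1-\gamma})$, which is integrable. We conclude by dominated convergence.
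\end{proof}

\section{Proofs}
\label{sec:proofs}

The only property of $\mu_N$ that we use is the identity $\langle L_Nf\rangle_N=0$. For linear $f$ it determines the mean profile (Proposition \ref{prop:mean}), and for one quadratic $f$ it bounds the variance (Lemma \ref{lem:var}). Theorem \ref{thm:hydro} follows from these two facts. Fick's law needs only the first.

\subsection{Mean and variance in the stationary state}

Let $\rho_N(x)=\langle\eta_x\rangle_N$, $x\in\ZZ$. By \eqref{eq:cont} and stationarity,
\begin{equation}
\label{eq:discrete}
\cK\rho_N=0\ \text{ on }\Lambda_N,\qquad\rho_N(x)=\alpha\ \text{ for }x\le0,\qquad\rho_N(x)=\beta\ \text{ for }x\ge N.
\end{equation}

\begin{prop}
\label{prop:mean}
For any weak solution $\rho$ of \eqref{eq:pde},
\[
\lim_{N\to\infty}\ \sup_{x\in\ZZ}\big|\rho_N(x)-\rho(\tfrac xN)\big|=0.
\]
\end{prop}

\begin{proof}
Fix $\ve>0$, take $u$ from Lemma \ref{lem:smooth} and put $w=\rho_N-u^N$. Outside $\Lambda_N$ we have $|w|\le\ve$. Since $\cA u=0$ on $[0,1]$, \eqref{eq:discrete} and Lemma \ref{lem:riemann} give
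\[
e_N:=N^\gamma\max_{\Lambda_N}|\cK w|\longrightarrow0.
\]
Suppose that $M:=\sup_\ZZ w>\ve$. Then $M=w(x)$ for some $x\in\Lambda_N$, and all the terms of $-\cK w(x)=\sum_yp(y-x)[M-w(y)]$ are non-negative. We keep only the sites $y\ge x+N$, which lie outside $\Lambda_N$, and get
\[
e_N\ge(M-\ve)\,N^\gamma\sum_{k\ge N}p(k)\ge(M-\ve)\,\frac{c_\gamma}\gamma.
\]
So in all cases $\sup w\le\ve+\gamma e_N/c_\gamma$, and the same argument applies to $-w$. As $|u-\rho|\le\ve$, we obtain $\limsup_N\sup_x|\rho_N(x)-\rho(x/N)|\le2\ve$, and $\ve$ is arbitrary.
\end{proof}

\begin{lem}
\label{lem:var}
For every $h:\Lambda_N\to\RR$, the variance of $\sum_{x\in\Lambda_N}h(x)\eta_x$ under $\mu_N$ is at most $\frac12\sum_{x\in\Lambda_N}h(x)^2$.
\end{lem}

\begin{proof}
We have to show that any eigenvalue $\lambda$ of the covariance matrix of $(\eta_x)_{x\in\Lambda_N}$ is at most $\frac12$. Let $h\ne0$ be a corresponding eigenvector, extended by $0$ outside $\Lambda_N$, and set
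\[
F=\sum_{x\in\Lambda_N}h(x)[\eta_x-\rho_N(x)],\qquad\cE=\sum_{\substack{x,y\in\ZZ\\x<y}}p(y-x)[h(y)-h(x)]^2\in(0,\infty).
\]
We have $\langle F\eta_y\rangle_N=\lambda h(y)$ for all $y\in\ZZ$: in $\Lambda_N$ this is the eigenvalue equation, and outside both sides vanish. By \eqref{eq:cont} and the symmetry of $p$,
\[
\langle F\,L_NF\rangle_N=\lambda\sum_xh(x)\,\cK h(x)=-\lambda\cE.
\]
Now $L_N(F^2)-2FL_NF$ is the sum, over all transitions, of the rate times the squared increment of $F$. In \eqref{eq:gen} each pair $\{x,y\}$ gives at most one transition. Its rate is at most $p(y-x)$, and it changes $F$ by at most $|h(y)-h(x)|$. Hence $L_N(F^2)-2FL_NF\le\cE$. Taking expectations, we get $2\lambda\cE\le\cE$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hydro}}

By Proposition \ref{prop:mean} and the continuity of $H\bar\rho$, the mean of $\frac1{N-1}\sum_{x\in\Lambda_N}H(\frac xN)\eta_x$ converges to $\int_0^1H\bar\rho\,dq$. By Lemma \ref{lem:var} its variance is at most $\|H\|_\infty^2/(2(N-1))$. \qed

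\subsection{Proof of Fick's law}

The second term of \eqref{eq:W} produces the second term of \eqref{eq:Fick}, since
\[
\sum_{y\le0,\ z\ge N}p(z-y)=\sum_{j\ge N}\sum_{k\ge j}p(k)\sim\frac{c_\gamma}{\gamma(\gamma-1)}\,N^{1-\gamma}.
\]
It remains to prove that $N^{\gamma-1}J_N\to J(q)$, where
\[
J_N=\sum_{y<x\le z}p(z-y)[\rho_N(y)-\rho_N(z)],\qquad J(q)=c_\gamma\iint_{y<q<z}\frac{\bar\rho(y)-\bar\rho(z)}{(z-y)^{1+\gamma}}\,dy\,dz.
\]
By \eqref{eq:cont} and stationarity, $J_N$ does not depend on $x\in\{1,\dots,N\}$. For $q$ in a compact subset of $(0,1)$ and $a,b>0$, \eqref{eq:beta} gives $|\bar\rho(q-a)-\bar\rho(q+b)|\le C\min(a+b,1)$. This bound is integrable against $(a+b)^{-1-\gamma}da\,db$. Thus the integral $J(q)$ converges absolutely, locally uniformly in $q$, and $J$ is continuous on $(0,1)$.

Let $g$ be a smooth probability density with compact support in $(0,1)$, and let $G(q)=\int_{-\infty}^qg$. We average $J_N$ over $x$ with the weights $G^N(x)-G^N(x-1)$, which vanish outside $\{1,\dots,N\}$ and sum to $1$:
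\begin{equation}
\label{eq:JN}
J_N=\sum_{y<z}p(z-y)[\rho_N(y)-\rho_N(z)][G^N(z)-G^N(y)]=\sum_{y\in\ZZ}\rho_N(y)\,\cK G^N(y).
\end{equation}
The sums may be rearranged because $\sum_{y<z}p(z-y)[G^N(z)-G^N(y)]=\sum_{k\ge1}kp(k)$ is finite. In the same way, writing $z=y+t$,
\begin{equation}
\label{eq:J}
\begin{split}
\int_0^1gJ\,dq&=c_\gamma\int_0^\infty\frac{dt}{t^{1+\gamma}}\int_\RR[\bar\rho(y)-\bar\rho(y+t)][G(y+t)-G(y)]\,dy\\
&=c_\gamma\int_0^\infty\frac{dt}{t^{1+\gamma}}\int_\RR\bar\rho\,D_tG\,dy=\int_\RR\bar\rho\,\cA G\,dy.
\end{split}
\end{equation}
Here we used $\|G(\cdot+t)-G\|_{L^1}=t$ to split the inner integral, and $\|D_tG\|_{L^1}\le\min(t^2\|g'\|_{L^1},2t)$ to apply Fubini's theorem in the last step.

We now let $N\to\infty$ in \eqref{eq:JN}, which reads
\[
N^{\gamma-1}J_N=\int_\RR\rho_N(\lfloor Ns\rfloor)\;N^\gamma\cK G^N(\lfloor Ns\rfloor)\,ds.
\]
By Proposition \ref{prop:mean} and Lemma \ref{lem:riemann}, the integrand is uniformly bounded and converges to $\bar\rho(s)\cA G(s)$. If $|y|\ge2N$, only jumps of length at least $|y|/2$ contribute to $\cK G^N(y)$, so that $|\cK G^N(y)|\le C|y|^{-\gamma}$. The integrand is therefore dominated by $C(1+|s|)^{-\gamma}$, and \eqref{eq:J} gives
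\[
\lim_{N\to\infty}N^{\gamma-1}J_N=\int_0^1gJ\,dq.
\]
The left hand side does not depend on $g$. Letting $g$ concentrate at any given $q\in(0,1)$, we see by continuity of $J$ that it equals $J(q)$. This proves Theorem \ref{thm:Fick}. \qed

\appendix

\section{Computations involving the profile}
\label{app}

We check that the function \eqref{eq:beta} satisfies $\cA\bar\rho(q)=0$ for $q\in(0,1)$. The map $t\mapsto D_t\bar\rho(q)$ is absolutely continuous, bounded, and $O(t^2)$ near $0$. An integration by parts gives
\[
\cA\bar\rho(q)=\frac{c_\gamma}\gamma\int_0^\infty\frac{\bar\rho'(q+t)-\bar\rho'(q-t)}{t^\gamma}\,dt.
\]
It is therefore enough to show that
\[
I_\ve=\int_0^1\mathbf 1_{|s-q|>\ve}\,[s(1-s)]^{\frac\gamma2-1}\,\frac{\operatorname{sgn}(s-q)}{|s-q|^\gamma}\,ds
\]
tends to $0$ with $\ve$. The variable $v=\log\frac{s(1-q)}{q(1-s)}$ satisfies
\[
dv=\frac{ds}{s(1-s)},\qquad2\sinh\frac v2=\frac{s-q}{\sqrt{s(1-s)q(1-q)}},
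\]
so that
\[
I_\ve=[q(1-q)]^{-\frac\gamma2}\int_{\RR\setminus[-v_-,v_+]}\frac{\operatorname{sgn}v}{|2\sinh(v/2)|^\gamma}\,dv,\qquad v_\pm=\frac\ve{q(1-q)}+O(\ve^2).
\]
The integrand is odd. After cancellation there remains an interval of length $|v_+-v_-|=O(\ve^2)$, on which it is $O(\ve^{-\gamma})$. Hence $I_\ve=O(\ve^{2-\gamma})\to0$.

\begin{rem}
\label{rem:value}
Writing $\bar\rho(y)-\bar\rho(z)=-\int_y^z\bar\rho'(s)\,ds$ and integrating first over $y$ and $z$, we get $J(q)=-\frac{c_\gamma}{\gamma(\gamma-1)}\int_0^1\bar\rho'(s)|s-q|^{1-\gamma}ds$. For $q=\frac12$, the substitution $r=(2s-1)^2$ shows that this integral equals $(\beta-\alpha)B(\frac\gamma2,1-\frac\gamma2)/B(\frac\gamma2,\frac\gamma2)$. Thus
\[
\lim_{N\to\infty}N^{\gamma-1}\langle W_1\rangle_N=\frac{c_\gamma(\alpha-\beta)}{\gamma(\gamma-1)}\left[\frac{\Gamma(\gamma)\,\Gamma(1-\frac\gamma2)}{\Gamma(\frac\gamma2)}-1\right].
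\]
The same ratio of Gamma functions was found for L\'evy walks by Dhar, Saito and Derrida (\cite{DSD}).
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGJS} C. Bernardin, P. Gon\c calves, B. Jim\'enez-Oviedo and S. Scotta, \textit{Non-equilibrium stationary properties of the boundary driven zero-range process with long jumps}, arXiv:2201.07573.

\bibitem{BGM} C. Bernardin, P. Gon\c calves and J. P. Mangi, \textit{Fractional macroscopic fluctuation theory for a superdiffusive Ginzburg--Landau dynamics}, arXiv:2603.25957.

\bibitem{BJ} C. Bernardin and B. Jim\'enez Oviedo, \textit{Fractional Fick's law for the boundary driven exclusion process with long jumps}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{14} (2017), 473--501; arXiv:1603.01234.

\bibitem{BGR} R. M. Blumenthal, R. K. Getoor and D. B. Ray, \textit{On the distribution of first hits for the symmetric stable processes}, Trans. Amer. Math. Soc. \textbf{99} (1961), 540--554.

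\bibitem{CRSTV} \'O. Ciaurri, L. Roncal, P. R. Stinga, J. L. Torrea and J. L. Varona, \textit{Nonlocal discrete diffusion equations and the fractional discrete Laplacian, regularity and applications}, arXiv:1608.08913.

\bibitem{DPS} L. Dello Schiavo, L. Portinale and F. Sau, \textit{Scaling limits of random walks, harmonic profiles, and stationary non-equilibrium states in Lipschitz domains}, arXiv:2112.14196.

\bibitem{DSD} A. Dhar, K. Saito and B. Derrida, \textit{Exact solution of a L\'evy walk model for anomalous heat transport}, arXiv:1207.1184.

\bibitem{FRS} S. Floreani, F. Redig and F. Sau, \textit{Orthogonal polynomial duality of boundary driven particle systems and non-equilibrium correlations}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{58} (2022), 220--247.

\bibitem{HO} Y. Huang and A. Oberman, \textit{Numerical methods for the fractional Laplacian: a finite difference-quadrature approach}, SIAM J. Numer. Anal. \textbf{52} (2014), 3056--3084.

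\bibitem{JR} B. Jim\'enez Oviedo and J. Ram\'irez Jim\'enez, \textit{Hydrostatic limit for the symmetric exclusion process with long jumps: supper-diffusive case}, Rev. Mat. Teor. Apl. \textbf{28} (2021), 79--94.

\bibitem{Kr} N. V. Krylov, \textit{On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients}, Probab. Theory Related Fields \textbf{117} (2000), 1--16.

\bibitem{Li} T. M. Liggett, \textit{Interacting Particle Systems}, Springer, New York, 1985.

\bibitem{RO} X. Ros-Oton, \textit{Nonlocal elliptic equations in bounded domains: a survey}, Publ. Mat. \textbf{60} (2016), 3--26.

\end{thebibliography}

\end{document}
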